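\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{{\mathbb U}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}

\begin{document}
\title{Triple Massey products and quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J.~Min\'a\v{c} and N.~D.~T\^an that,
over any field, every defined mod 2 triple Massey product of characters
contains 0. We pass to the quadratic extension attached to the middle
character, and show that the Massey product contains the corestriction of a
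single cup product. Since three vectors in a plane are linearly dependent, this
cup product can be taken to be a symbol $(\alpha,1-\alpha)$ or
$(\alpha,-\alpha)$, and so it is zero.
\end{abstract}
\maketitle

\section{Introduction}

Few properties are known to be shared by the absolute Galois groups of all
fields. The Artin--Schreier theorem describes their torsion, and the
Rost--Voevodsky theorem describes their cohomology rings. The vanishing of
triple Massey products is a further such property, and it detects relations
which the cohomology ring does not see.

Let $F$ be a field, $G_F$ its absolute Galois group, and $G_F(2)$ the maximal
pro-2 quotient of $G_F$. Let $G$ be one of these two groups. To characters
$\chi_1,\chi_2,\chi_3\in H^1(G,\F_2)$ one attaches a subset
$\langle\chi_1,\chi_2,\chi_3\rangle$ of $H^2(G,\F_2)$, their triple Massey
product (see Section~\ref{sec:review}). It is non-empty, or \emph{defined},
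exactly when $\chi_1\cup\chi_2=\chi_2\cup\chi_3=0$. M.~J.~Hopkins and
K.~G.~Wickelgren \cite{HW} discovered that it then contains 0 if $F$ is a
global field of characteristic $\neq2$. J.~Min\'a\v{c} and N.~D.~T\^an removed
all assumptions on $F$.

\begin{thm}[{\cite[Theorems 1.2 and 6.2]{MT1}}]
\label{thm:main}
Let $F$ be any field and let $G$ be $G_F$ or $G_F(2)$. If
$\chi_1,\chi_2,\chi_3\in H^1(G,\F_2)$ and $\langle\chi_1,\chi_2,\chi_3\rangle$
is defined, then $0\in\langle\chi_1,\chi_2,\chi_3\rangle$.
\end{thm}

From this they deduced that large families of pro-2-groups are not of the form
$G_F(2)$ \cite[Theorems 1.3 and 1.4]{MT1}. Our purpose is to give a simpler
proof of Theorem~\ref{thm:main}.

Let us describe the earlier proofs. The essential case is
${\rm char}(F)\neq2$, where the three characters are the Kummer characters
$\chi_a,\chi_b,\chi_c$ of elements $a,b,c\in F^*$. The first proof in
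\cite{MT1} exhibits a rational point on the splitting variety of \cite{HW}. In
effect it shows that $b$ is, up to a square, a norm from the biquadratic
algebra generated by $\sqrt a$ and $\sqrt c$, and it relies on \cite{HW} to
pass from this to the Massey product. The second proof in \cite{MT1} combines
Dwyer's theorem \cite{Dw} with constructions of Galois extensions from
\cite{GLMS}, in six cases. (See \cite{MT3,AMT} for later constructions of these
extensions.) I.~Efrat and E.~Matzri \cite{EM1} derived the theorem from
Albert's theorem on biquaternion algebras. Matzri \cite{Ma2} gave an argument,
valid also when the middle entry is a symbol of higher degree, which restricts
the Massey product to $F(\sqrt a)$. It then uses Tignol's descent lemma for
quaternion algebras with trivial corestriction, and the description of the
kernel of restriction. The theorem was extended to odd primes in
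\cite{Ma1,EM2,MT2}; for other approaches see \cite{MT3,LLSWW,MS2} and
\cite[Section 1.6]{MS3}.

As far as we know, all of these arguments are built on the extensions attached
to the outer entries $a$ and $c$. We use instead the field $K=F(\sqrt b)$
attached to the middle entry. The hypothesis says that $a=N_{K/F}(\alpha)$ and
$c=N_{K/F}(\gamma)$ for some $\alpha,\gamma\in K^*$. A direct computation,
valid for any subgroup of index 2 in any profinite group, gives
\begin{equation}
\label{eq:key}
\cores(\chi_\alpha\cup\chi_\gamma)\in\langle\chi_a,\chi_b,\chi_c\rangle .
\end{equation}
Multiplying $\alpha$ and $\gamma$ by elements of $F^*$ does not change
$\chi_a$ and $\chi_c$. Since $1,\alpha,\gamma$ are linearly dependent over $F$,
we can thus arrange, outside trivial cases, that $\alpha+\gamma$ is $0$ or $1$.
Then $\chi_\alpha\cup\chi_\gamma=0$, and the theorem follows.

This proof needs no splitting variety, no biquadratic extension, no embedding
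problem, and no decomposition or descent theorem for algebras. It also makes no
distinction according to the multiplicative relations among the non-squares
$a,b,c$. Besides Kummer theory, its only arithmetic input is the classical norm
criterion for the vanishing of a cup product.

The linear dependence argument is borrowed from H.~Bass and J.~Tate
\cite[Chapter I, \S5]{BT}; it is the way one shows that $K_2$ of a quadratic
extension is generated by symbols with one entry in the base field. A criterion
for the vanishing of fourfold Massey products in terms of one cup product over
an extension, in that case the extension given by the outer entries, is due to
P.~Guillot, J.~Min\'a\v{c} and A.~Topaz \cite[Theorem A]{GMT}. We have not seen
formula \eqref{eq:key}, or the resulting proof of Theorem~\ref{thm:main}, in
the literature.

Section~\ref{sec:review} contains the definitions and the standard facts which
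we use. Formula \eqref{eq:key} is established in Section~\ref{sec:cor}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. We close with some
comments on the scope of the method.

\section{Review of Massey products and Kummer characters}
\label{sec:review}

Let $G$ be a profinite group. All cochains are continuous and inhomogeneous,
with values in $\F_2$. For 1-cochains $f,f'$ and $g,h\in G$ one has
\[
(\partial f)(g,h)=f(g)+f(h)+f(gh),\qquad (f\cup f')(g,h)=f(g)f'(h).
\]
The elements of $H^1(G,\F_2)$ are the characters of $G$, that is, the
1-cochains $f$ with $\partial f=0$.

\begin{defn}
Let $\chi_1,\chi_2,\chi_3$ be characters of $G$. A \emph{defining system} is a
pair $(u,v)$ of 1-cochains such that
\[
\partial u=\chi_1\cup\chi_2,\qquad \partial v=\chi_2\cup\chi_3 .
\]
The \emph{triple Massey product}
$\langle\chi_1,\chi_2,\chi_3\rangle\subset H^2(G,\F_2)$ is the set of classes
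of the 2-cocycles $\chi_1\cup v+u\cup\chi_3$, where $(u,v)$ runs over all
defining systems. It is \emph{defined} if a defining system exists.
\end{defn}

\begin{rmk}
\label{rmk:trivial}
A defined triple Massey product with a zero entry contains 0. Indeed, one can
take $u=0$ if $\chi_1=0$, take $v=0$ if $\chi_3=0$, and take $u=v=0$ if
$\chi_2=0$.
\end{rmk}

Now let $F$ be a field, and let $\Omega$ be either a separable closure of $F$
or the maximal Galois pro-2-extension of $F$. Thus $\Gal(\Omega/F)$ is $G_F$ or
$G_F(2)$. In both cases $\Omega$ has no separable quadratic extension, that is,
$H^1(G_\Omega,\F_2)=0$. Let $K/F$ be a finite extension inside $\Omega$. By the
five-term exact sequence, inflation is an injection
\begin{equation}
\label{eq:inf}
H^2(\Gal(\Omega/K),\F_2)\hookrightarrow H^2(G_K,\F_2).
\end{equation}

Suppose that ${\rm char}(F)\neq2$. For $x\in K^*$, the Kummer character
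$\chi_x$ of $\Gal(\Omega/K)$ is given by $g(\sqrt x)=(-1)^{\chi_x(g)}\sqrt x$.
By Kummer theory, $x\mapsto\chi_x$ identifies $K^*/(K^*)^2$ with
$H^1(\Gal(\Omega/K),\F_2)$.

\begin{prop}[Norm criterion]
\label{prop:norm}
For $x,y\in K^*$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\chi_x\cup\chi_y=0$ in $H^2(\Gal(\Omega/K),\F_2)$.
\item[(ii)] $y=r^2-xs^2$ for some $r,s\in K$.
\item[(iii)] $x=r^2-ys^2$ for some $r,s\in K$.
\end{enumerate}
\end{prop}

For $G_K$ this is \cite[Chapter XIV, Propositions 4 and 5]{Se1}, and by
\eqref{eq:inf} condition (i) is the same for both choices of $\Omega$.

\section{Massey products and corestriction}
\label{sec:cor}

Let $G$ be a profinite group, $\chi$ a non-zero character of $G$, and
$H=\ker\chi$. For $i\in\F_2$ choose $t_i\in G$ with $\chi(t_i)=i$. For $g\in G$
put
\[
g_i=t_i^{-1}\,g\,t_{i+\chi(g)}\in H .
\]
The maps $g\mapsto g_i$ are continuous, and they satisfy
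\begin{equation}
\label{eq:product}
(gh)_i=g_i\,h_{i+\chi(g)} .
\end{equation}
The corestrictions to $G$ of a 1-cochain $f$ and of a 2-cochain $e$ on $H$ are
\[
(\cores f)(g)=f(g_0)+f(g_1),\qquad
(\cores e)(g,h)=\sum_{i\in\F_2}e(g_i,h_{i+\chi(g)}).
\]
These are the usual formulas, and we take them as the definition. By
\eqref{eq:product} we have $\partial(\cores f)=\cores(\partial f)$. Hence
$\cores$ takes characters to characters and coboundaries to coboundaries.

\begin{lem}
\label{lem:key}
Let $\varphi,\psi$ be characters of $H$, and put $\lambda=\cores\varphi$ and
$\mu=\cores\psi$. Then $\langle\lambda,\chi,\mu\rangle$ contains the class of
$\cores(\varphi\cup\psi)$. In particular, it contains $0$ if
$\varphi\cup\psi=0$ in $H^2(H,\F_2)$.
\end{lem}

\begin{proof}
Define $u(g)=\varphi(g_{\chi(g)+1})$ and $v(g)=\psi(g_0)$. By the definition of
$\lambda$ and $\mu$, for $j\in\F_2$ we have
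\[
\varphi(g_{\chi(g)+1+j})=u(g)+j\lambda(g),\qquad \psi(h_j)=v(h)+j\mu(h).
\]
Together with \eqref{eq:product}, this gives
\begin{align*}
u(gh)&=\varphi(g_{\chi(g)+1+\chi(h)})+\varphi(h_{\chi(h)+1})
      =u(g)+\lambda(g)\chi(h)+u(h),\\
v(gh)&=\psi(g_0)+\psi(h_{\chi(g)})=v(g)+v(h)+\chi(g)\mu(h).
\end{align*}
So $(u,v)$ is a defining system for $\langle\lambda,\chi,\mu\rangle$. Finally,
\begin{align*}
\cores(\varphi\cup\psi)(g,h)
&=\varphi(g_{\chi(g)})\psi(h_0)+\varphi(g_{\chi(g)+1})\psi(h_1)\\
&=\bigl(u(g)+\lambda(g)\bigr)v(h)+u(g)\bigl(v(h)+\mu(h)\bigr)\\
&=(\lambda\cup v+u\cup\mu)(g,h).\qedhere
\end{align*}
\end{proof}

To obtain \eqref{eq:key}, it remains to recall the well-known fact that
corestriction corresponds to the norm.

\begin{lem}
\label{lem:norm}
Let $G=\Gal(\Omega/F)$ with ${\rm char}(F)\neq2$, and let $K$ be the fixed
field of $H$. Then $\cores\chi_\alpha=\chi_{N_{K/F}(\alpha)}$ for all
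$\alpha\in K^*$.
\end{lem}

\begin{proof}
Put $r_i=t_i(\sqrt\alpha)$, so that $r_0r_1$ is a square root of
$N_{K/F}(\alpha)$. From $g\,t_{i+\chi(g)}=t_i\,g_i$ we get
$g(r_{i+\chi(g)})=(-1)^{\chi_\alpha(g_i)}r_i$. Hence
$g(r_0r_1)=(-1)^{\chi_\alpha(g_0)+\chi_\alpha(g_1)}r_0r_1$.
\end{proof}

\section{Quadratic extensions and the vanishing property}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=\Gal(\Omega/F)$ as in Section~\ref{sec:review}. If
${\rm char}(F)=2$, then $H^2(G_F,\F_2)=0$ by Artin--Schreier theory
\cite[Chapter II, \S2, Proposition 3]{Se2}. So $H^2(G,\F_2)=0$ by
\eqref{eq:inf}, and there is nothing to prove.

Let ${\rm char}(F)\neq2$, and write the three characters as
$\chi_a,\chi_b,\chi_c$ with $a,b,c\in F^*$. By Remark~\ref{rmk:trivial} we may
suppose that none of $a,b,c$ is a square. Put $K=F(\sqrt b)$ and
$H=\ker\chi_b=\Gal(\Omega/K)$. Since $\chi_a\cup\chi_b=\chi_b\cup\chi_c=0$ in
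$H^2(G,\F_2)$, Proposition~\ref{prop:norm} over $F$ provides
$\alpha,\gamma\in K^*$ with
\[
N_{K/F}(\alpha)=a,\qquad N_{K/F}(\gamma)=c .
\]
Neither $\alpha$ nor $\gamma$ lies in $F$, because their norms are not squares.

As $\dim_FK=2$, there is a relation
\[
x\alpha+y\gamma=z
\]
with $x,y,z\in F$ not all zero. Both $x$ and $y$ are non-zero, because
$\alpha,\gamma\notin F$. Dividing by $z$ if $z\neq0$, we may suppose that
$z\in\{0,1\}$. Then $y\gamma=z^2-x\alpha\cdot1^2$, so
Proposition~\ref{prop:norm} over $K$ gives
\[
\chi_{x\alpha}\cup\chi_{y\gamma}=0\quad\text{in }H^2(H,\F_2).
\]
By Lemma~\ref{lem:norm} we have $\cores\chi_{x\alpha}=\chi_{x^2a}=\chi_a$ and
$\cores\chi_{y\gamma}=\chi_{y^2c}=\chi_c$. Therefore
$0\in\langle\chi_a,\chi_b,\chi_c\rangle$ by Lemma~\ref{lem:key}.
\end{proof}

\begin{rmk}
The proof also yields the unipotent representations which are constructed case
by case in \cite[Section 6]{MT1}. Let $u,v$ be the cochains in the proof of
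Lemma~\ref{lem:key} for $\varphi=\chi_{x\alpha}$ and $\psi=\chi_{y\gamma}$, and
let $w$ be a 1-cochain on $H$ with $\partial w=\varphi\cup\psi$. The three
identities proved there say precisely that
\[
\begin{bmatrix}
1&\chi_a&u&\cores w\\
0&1&\chi_b&v\\
0&0&1&\chi_c\\
0&0&0&1
\end{bmatrix}
\]
is a homomorphism from $G$ to the group $\U_4(\F_2)$ of upper-triangular
unipotent $4\times4$-matrices over $\F_2$.
\end{rmk}

\section{Further directions}

Lemma~\ref{lem:key} holds for every profinite group, including those with
triple Massey products which are defined and do not contain 0, such as
\cite[Example 7.2]{MT1}. What distinguishes Galois groups in the proof above is
the addition in $K$, which allows us to choose $\varphi$ and $\psi$ with
prescribed corestrictions and with $\varphi\cup\psi=0$.

This step is special to the prime 2. For an odd prime $p$ the elements
$1,\alpha,\gamma$ of $F(\sqrt[p]{b})$ need not be linearly dependent, and we do
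not obtain a new proof of the results of \cite{Ma1,EM2,MT2} for odd $p$. The
prime 2 is special for fourfold Massey products as well. Modulo 2 these contain
0 whenever they are defined, over all fields, by a theorem of A.~Merkurjev and
F.~Scavia \cite{MS1}, whereas the recent preprint \cite{MTT} gives
counterexamples for every odd prime. It would be interesting to know whether
corestriction from the extensions attached to the two inner entries can shorten
the proof in \cite{MS1}.

\end{document}
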